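\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NC}[1]{|#1|_{\C}}
\newcommand{\eAR}{\varepsilon_{AR}}
\newcommand{\CAR}{C_{AR}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}}

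\title[Limits of Griffith almost-minimizers]{A short proof of the limiting theorem for Griffith almost-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Labourie and Lemenant on Hausdorff limits of Griffith almost-minimizers, and of the uniform concentration property behind it. When the strain vanishes along a sequence, the region which follows a given rigid motion has its perimeter bounded by the limit of the crack measures. Either this region has a boundary, which provides a point of density one, or it fills the ball and the cracks can be erased. No flatness or rectifiability property of the cracks is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the variational theory of brittle fracture, a crack $K$, relatively closed in an open set $\Omega\subset\R^N$, and a displacement $u:\Omega\setminus K\to\R^N$ are assigned the Griffith energy
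\[
\int_{\Omega\setminus K}\C e(u):e(u)\dd x+\HH(K),
\]
where $\C$ is an elasticity tensor and $e(u)=(\nabla u+\nabla u^T)/2$ is the strain.

Blow-up and compactness arguments for this functional rest on a theorem of {\sc Labourie} and {\sc Lemenant} \cite{LL}: topological almost-minimality is preserved when the cracks converge in Hausdorff distance. It is recalled below as Theorem \ref{thm_limit}. The obstacle is that $\HH$ is not lower semicontinuous for this convergence. As in the work of {\sc Dal Maso}, {\sc Morel} and {\sc Solimini} \cite{DMS} on the Mumford-Shah functional, it is overcome by the uniform concentration property.

The scalar proofs of this property use the full gradient, through the excision method or the coarea formula. We know of two proofs for the Griffith functional in all dimensions. In \cite{LL}, a limit of cracks with vanishing strain is first shown to be rectifiable, by a Federer-Fleming argument and the Besicovitch-Federer projection theorem. In flat balls, a lower bound for the jump of $u$ and a slicing estimate then control the holes of the crack. It follows that the limit is a minimal set, to which the monotonicity formula applies. More recently, {\sc Labourie} \cite{Lab} gave a proof which covers quasiminimizers. He establishes a lower bound on the projections of the crack, deduces by compactness that there are many flat balls, and concludes with the slicing estimate of \cite{LL}.

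Both proofs go through balls where the crack is flat. The purpose of this paper is to show that this stage can be left out entirely. We obtain a short proof of Theorem \ref{thm_limit} and of the following statement, which contains \cite[Theorem 1.1]{LL} as the case $M=1$. The terminology is explained in Section \ref{sec_definitions}.

\begin{theorem}[Uniform concentration property]\label{thm_uc}
Let $M\geq1$ and $\varepsilon\in(0,1)$. There are constants $\varepsilon_0=\varepsilon_0(N,\C,M)>0$ and $C_0=C_0(N,\C,M,\varepsilon)\geq1$ with the following property. If $(u,K)$ is a topological $M$-quasiminimizer with gauge $h$ in $\Omega$, and if $x_0\in K$, $B(x_0,r_0)\subset\Omega$ and $h(r_0)\leq\varepsilon_0$, then
\[
\HH(K\cap B(x,r))\geq(1-\varepsilon)\omega_{N-1}r^{N-1}
\]
for some $x\in K\cap B(x_0,r_0/2)$ and some $r\in(C_0^{-1}r_0,r_0/2)$.
\end{theorem}

Let us describe the argument. If the theorem fails, we find quasiminimizers $(u_i,K_i)$ in the unit ball such that $e(u_i)\to0$ in $L^1$, $K_i\to K$, and $\HH\mres K_i$ converges to a measure $\mu$ of density at most $1-\varepsilon$. Normalize $u_i$ so that it tends to zero in one component of the complement of $K$. Let $E$ be the union of the components which $K_i$ does not separate from this one and in which $u_i$ also tends to zero. An integration by parts along lines gives
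\begin{equation}\label{eq_key}
|D\one_E|\leq\mu,
\end{equation}
with constant exactly one (Proposition \ref{prop_perimeter}). A nonzero perimeter measure has points of density one, so $E$ must fill the ball. But then the crack $K_i$ serves no purpose, and erasing it contradicts quasiminimality. The competitor which erases it comes from the gluing construction that is needed anyway to pass to the limit in the minimality inequality (Proposition \ref{prop_gluing}). Thus a single construction serves both theorems.

The only result on the Griffith functional that we quote is Ahlfors-regularity \cite{FLS}, which is also the starting point of \cite{LL,Lab} and enters the statement of Theorem \ref{thm_limit}. The other tools are classical, the main ones being Korn's inequality in a ball, Vitali's covering lemma and De Giorgi's theorem on the density of perimeter measures. We do not recover the additional information given by the longer proofs, such as the density bound in every ball of small strain \cite[Proposition 5.2]{LL} or uniform rectifiability \cite{Lab}.

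Several ideas come from earlier work. {\sc De Lellis} and {\sc Focardi} \cite{DLF} described the limits of Mumford-Shah minimizers with vanishing Dirichlet energy by partitions of finite perimeter. This was used in \cite{DLFR} to avoid the theory of Almgren minimal sets; see also the approach to compactness through $SBV$ in \cite{DLFbook}. Inequality \eqref{eq_key} is an elementary relative of the compactness theorems of {\sc Chambolle} and {\sc Crismale} \cite{CC1,CC2}, where slicing in generic directions bounds the perimeter of the regions in which a sequence in $GSBD$ diverges. Integration along lines that miss the crack is also central in \cite{LL,Lab}. Proposition \ref{prop_gluing} is a lighter and more flexible form of \cite[Proposition 3.7]{LL}, in the tradition of {\sc Bonnet} \cite{Bonnet} and {\sc David} \cite{David}. Finally, the passage from Theorem \ref{thm_uc} to Theorem \ref{thm_limit} follows \cite{DMS,LL}; we include its proof in full.

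\section{Definitions and statement of the main result}\label{sec_definitions}

We adopt the setting of \cite{LL}. Throughout, $N\geq2$, $\Omega\subset\R^N$ is open, $|A|$ is the Lebesgue measure of a set $A$, and $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. Balls are open unless otherwise stated, and ``component'' means connected component. A \emph{rigid motion} is a map $x\mapsto b+Ax$ with $A$ skew-symmetric. On a connected open set, these are the only maps with zero strain.

\topic{Elasticity tensor.}
The tensor $\C$ is a fixed symmetric linear map on $\R^{N\times N}$ which vanishes on skew-symmetric matrices and is positive definite on symmetric ones. On the latter, $\NC{A}:=(\C A:A)^{1/2}$ is a Euclidean norm, equivalent to the Frobenius norm $|A|$.

\topic{Pairs.}
A \emph{pair} $(u,K)$ in $\Omega$ consists of a relatively closed set $K\subset\Omega$ and a map $u\in W^{1,2}_{\rm loc}(\Omega\setminus K;\R^N)$. We set $e(u)=0$ on $K$. The pair has \emph{locally finite energy} if $\int_B|e(u)|^2\dd x+\HH(K\cap B)<\infty$ for each ball $B\subset\subset\Omega$. The set $K$, or the pair, is \emph{coral} if $\HH(K\cap B)>0$ for each ball $B$ centered on $K$.

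\topic{Competitors.}
Let $B\subset\subset\Omega$ be a ball. A relatively closed set $L\subset\Omega$ is a \emph{topological competitor} of $K$ in $B$ if $L\setminus B=K\setminus B$ and if two points of $\Omega\setminus(K\cup B)$ lying in the same component of $\Omega\setminus L$ always lie in the same component of $\Omega\setminus K$. A pair $(v,L)$ is a topological competitor of $(u,K)$ in $B$ if, in addition, $v=u$ a.e.\ in $\Omega\setminus(K\cup B)$.

\topic{Quasiminimizers.}
A \emph{gauge} is a non-decreasing function $h:(0,\infty)\to[0,\infty]$ which is finite near $0$.

\begin{definition}
Let $M\geq1$. A coral pair $(u,K)$ with locally finite energy is a \emph{topological $M$-quasiminimizer} with gauge $h$ in $\Omega$ if
\[
\int_B\NC{e(u)}^2\dd x+M^{-1}\HH(K\cap B)\leq\int_B\NC{e(v)}^2\dd x+M\HH(L\cap B)+h(r)r^{N-1}
\]
whenever $(v,L)$ is a topological competitor of $(u,K)$ in a ball $B=B(x,r)\subset\subset\Omega$. When $M=1$ and $\lim_{r\to0}h(r)=0$, it is called a \emph{topological almost-minimizer}.

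For a gauge with $\lim_{r\to0}h(r)=0$, a relatively closed coral set $K\subset\Omega$ is an \emph{almost-minimal set} with gauge $h$ if
\[
\HH(K\cap B)\leq\HH(L\cap B)+h(r)r^{N-1}
\]
whenever $L$ is a topological competitor of $K$ in a ball $B=B(x,r)\subset\subset\Omega$ with $x\in K$.
\end{definition}

Quasiminimality is unaffected by adding a rigid motion to $u$. It is also preserved by the rescaling
\begin{equation}\label{eq_scaling}
(u,K)\mapsto\big(s^{-1/2}u(y+s\,\cdot),\ s^{-1}(K-y)\big),
\end{equation}
which sends $B(y,s)$ to the unit ball and turns the gauge into $h(s\,\cdot)$.

\topic{Ahlfors-regularity.}
By a theorem of {\sc Friedrich}, {\sc Labourie} and {\sc Stinson} \cite[Theorem 2.3 (2)]{FLS}, there are constants $\eAR\in(0,1)$ and $\CAR\geq1$, depending on $N$, $\C$, $M$, such that every topological $M$-quasiminimizer with gauge $h$ in $\Omega$ satisfies
\begin{equation}\label{eq_lower}
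\HH(K\cap B(x,r))\geq\CAR^{-1}r^{N-1}
\end{equation}
when $x\in K$, $B(x,r)\subset\Omega$ and $h(r)\leq\eAR$. Moreover, for every ball $B(x,r)\subset\Omega$,
\begin{equation}\label{eq_upper}
\int_{B(x,r)}|e(u)|^2\dd x+\HH(K\cap B(x,r))\leq\CAR(1+h(r))r^{N-1}.
\end{equation}
This second bound is elementary: take $\rho<r$, replace $u$ by $0$ in $B(x,\rho)$ and $K\cap B(x,\rho)$ by $\partial B(x,\rho)$, and let $\rho\to r$.

\topic{Convergence of sets and pairs.}
Consider open sets $\Omega_i$ and $\Omega$ such that
\begin{equation}\label{eq_Omega}
\text{each compact subset of $\Omega$ lies in $\Omega_i$ for large $i$.}
\end{equation}
Let $K_i\subset\Omega_i$ and $K\subset\Omega$ be relatively closed. We write $K_i\to K$ in $\Omega$ if, for each compact set $H\subset\Omega$,
\[
\sup_{x\in K_i\cap H}\dist(x,K)+\sup_{x\in K\cap H}\dist(x,K_i)\to0.
\]
In that case each point of $K$ is a limit of points $x_i\in K_i$, and each compact subset of $\Omega\setminus K$ lies in $\Omega_i\setminus K_i$ for large $i$. By Blaschke's selection theorem and a diagonal argument, every sequence $(K_i)_i$ has a convergent subsequence.

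Pairs $(u_i,K_i)$ in $\Omega_i$ \emph{converge} to a pair $(u,K)$ in $\Omega$ if $K_i\to K$ and if, for each component $\OO$ of $\Omega\setminus K$, there are rigid motions $a_i$ such that $u_i-a_i\to u$ in $L^2_{\rm loc}(\OO)$.

\medskip

We can now state the limiting theorem, which is \cite[Theorem 2.7]{LL}. For its scalar predecessors, see \cite[Theorem 2.2]{Bonnet} and \cite[Theorem 38.3]{David}.

\begin{theorem}\label{thm_limit}
Assume \eqref{eq_Omega}. Let $(u_i,K_i)$ be topological almost-minimizers with gauges $h_i$ in $\Omega_i$ which converge to a pair $(u,K)$ in $\Omega$, and suppose that $\lim_{t\to0}\limsup_ih_i(t)=0$. Put
\[
h^+(r):=\lim_{t\to r^+}\limsup_{i\to\infty}h_i(t),\qquad
h(r):=\begin{cases}h^+(r)&\text{if }h^+(r)<\eAR,\\+\infty&\text{otherwise.}\end{cases}
\]
Then the limit $(u,K)$ is a topological almost-minimizer in $\Omega$, with gauge $h$. In each ball $B=B(x,r)\subset\subset\Omega$,
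\begin{align}
\liminf_{i\to\infty}\int_B\NC{e(u_i)}^2\dd x&\geq\int_B\NC{e(u)}^2\dd x,\label{eq_T1}\\
\limsup_{i\to\infty}\int_B\NC{e(u_i)}^2\dd x&\leq\int_B\NC{e(u)}^2\dd x+h(r)r^{N-1},\label{eq_T2}\\
\liminf_{i\to\infty}\HH(K_i\cap B)&\geq\HH(K\cap B),\label{eq_T3}\\
\limsup_{i\to\infty}\HH(K_i\cap\overline B)&\leq\HH(K\cap\overline B)+h(r)r^{N-1}.\label{eq_T4}
\end{align}
If moreover $e(u_i)\to0$ in $L^1_{\rm loc}(\Omega\setminus K)$, then $u$ coincides with a rigid motion on every component of $\Omega\setminus K$, and the set $K$ is almost-minimal in $\Omega$ with gauge $h$.
\end{theorem}

\section{Preliminaries on limits}

\subsection{Standard properties}

Assume \eqref{eq_Omega} and $K_i\to K$ in $\Omega$. Let $\OO$ be a component of $\Omega\setminus K$, fix $p\in\OO$, and let $U_i$ be the component of $\Omega_i\setminus K_i$ containing $p$, which is defined for large $i$. Any compact subset of $\OO$ lies, together with $p$, in a connected compact subset of $\OO$. Therefore
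\begin{equation}\label{eq_component}
\text{each compact subset of $\OO$ lies in $U_i$ for large $i$.}
\end{equation}
We also need the following consequence of Korn's inequality.

\begin{lemma}\label{lem_korn}
Let $(w_i,K_i)$ be pairs in open sets containing a ball $B$, with $K_i\to K$ in $B$. Suppose that
\begin{equation}\label{eq_vanishing}
\sup_i\int_B|e(w_i)|^2\dd x<\infty\qquad\text{and}\qquad\int_B|e(w_i)|\dd x\to0.
\end{equation}
Then for each component $\OO$ of $B\setminus K$, there are rigid motions $a_i$ such that $w_i-a_i\to0$ in $L^2_{\rm loc}(\OO)$.
\end{lemma}

\begin{proof}
For a ball $D\subset\subset\OO$ and large $i$, let $a_i^D$ be the orthogonal projection of $w_i$ onto the rigid motions in $L^2(D)$. By Korn's inequality, $w_i-a_i^D$ is bounded in $W^{1,2}(D)$. Its weak limit points have zero strain and are orthogonal to the rigid motions, so they vanish. By Rellich's theorem, $w_i-a_i^D\to0$ in $L^2(D)$. If two such balls $D$, $D'$ overlap, then $a_i^D-a_i^{D'}\to0$ in $L^2(D\cap D')$, hence in the finite-dimensional space of rigid motions. As $\OO$ is connected, the same holds for any two balls, and we may take $a_i=a_i^D$ for one fixed $D$.
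\end{proof}

\subsection{A gluing property}

To transplant a pair $(v,L)$ into $(u_i,K_i)$, we have to attach each component of $\Omega\setminus L$ to a single component of $\Omega_i\setminus K_i$, using a single rigid motion. This motivates the next definition.

\begin{definition}
Let $(u_i,K_i)$ be pairs in $\Omega_i$ with $K_i\to K$ in $\Omega$, and let $G\subset\Omega\setminus K$ be open, possibly disconnected or empty. We say that \emph{$u_i$ converges to $v$ in one piece on $G$} if there are components $U_i$ of $\Omega_i\setminus K_i$ and rigid motions $a_i$ such that, for each compact set $H\subset G$,
\[
H\subset U_i\ \text{ for large $i$}\qquad\text{and}\qquad u_i-a_i\to v\ \text{ in }L^2(H).
\]
\end{definition}

In the following statement, $L$ is not required to be a competitor of $K$. In particular it may be empty.

\begin{proposition}\label{prop_gluing}
Assume \eqref{eq_Omega}. Let $(u_i,K_i)$ be topological $M$-quasiminimizers with gauges $h_i$ in $\Omega_i$, such that $K_i\to K$ in $\Omega$ and $|K|=0$. Let $B_r\subset B_t\subset\subset\Omega$ be concentric balls of radii $r<t$, and let $(v,L)$ be a pair in $\Omega$ with $L\setminus B_r\subset K$. Suppose that for each component $V$ of $\Omega\setminus L$, $u_i$ converges to $v$ in one piece on $V\setminus(K\cup\overline B_r)$. Then
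\begin{multline*}
\limsup_{i\to\infty}\left(\int_{B_r}\NC{e(u_i)}^2\dd x+M^{-1}\HH(K_i\cap B_r)\right)\\
\leq\int_{B_t}\NC{e(v)}^2\dd x+M\HH(L\cap B_t)+t^{N-1}\limsup_{i\to\infty}h_i(t).
\end{multline*}
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. By \eqref{eq_upper}, $e(u_i)$ is then bounded in $L^2(B_t)$ for large $i$.

\step{Step 1. Choice of a sphere.}
Since $|K|=0$, there is $\rho\in(r,t)$ such that the sphere $S:=\partial B_\rho$ satisfies $\HH(K\cap S)=0$. Given $\eta>0$, we can thus choose $\delta>0$ so small that the compact set
\[
W:=\{x\in S:\dist(x,K)\leq\delta\}
\]
has $\HH(W)\leq\eta$. The closure of $S\setminus W$ is a compact subset of $\Omega\setminus(K\cup\overline B_r)$. We take a smooth function $0\leq\psi\leq1$ which equals $1$ near this closure and has compact support $H\subset\Omega\setminus(K\cup\overline B_r)$.

For each component $V$ of $\Omega\setminus L$, let $U_i^V$ and $a_i^V$ be given by the hypothesis, and define $a_i$ on $\Omega\setminus L$ by $a_i=a_i^V$ on $V$. The set $H$ is disjoint from $L$, so it meets finitely many components $V$, each in a compact set. Hence, for large $i$,
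\begin{equation}\label{eq_H}
H\cap V\subset U_i^V\quad\text{for every }V,
\end{equation}
and in particular $H\subset\Omega_i\setminus K_i$. For the same reason, $u_i-a_i-v\to0$ in $L^2(H)$.

\step{Step 2. The competitor.}
For large $i$, consider the relatively closed subset of $\Omega_i$
\[
L_i:=(K_i\setminus B_\rho)\cup W\cup(L\cap\overline B_\rho).
\]
Its complement is the union of $\Omega_i\setminus(K_i\cup\overline B_\rho)$, $S\setminus W$ and $B_\rho\setminus L$. On this complement we set
\[
v_i:=\begin{cases}u_i&\text{outside }B_\rho,\\(1-\psi)(v+a_i)+\psi u_i&\text{in }B_\rho\setminus L,\end{cases}
\]
where $\psi u_i$ is zero outside $H$. As $v_i=u_i$ near each point of $S\setminus W$, we obtain a pair $(v_i,L_i)$ in $\Omega_i$, equal to $(u_i,K_i)$ outside $\overline B_\rho$.

To check the topological condition, we label each $x\in\Omega_i\setminus L_i$ with a component of $\Omega_i\setminus K_i$. If $x\notin B_\rho$, its label is the component containing $x$. If $x\in B_\rho\cap V$, its label is $U_i^V$. By \eqref{eq_H} the two rules agree on $H$, which is a neighborhood of $S\setminus W$. The label is therefore locally constant on $\Omega_i\setminus L_i$. Thus two points outside $B_\rho$ which lie in the same component of $\Omega_i\setminus L_i$ lie in the same component of $\Omega_i\setminus K_i$. This shows that $(v_i,L_i)$ is a topological competitor of $(u_i,K_i)$ in $B_s$ for all $s\in(\rho,t)$.

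\step{Step 3. Comparison of the energies.}
Using quasiminimality in $B_s$ and letting $s\to\rho^+$, we get
\begin{multline}\label{eq_comparison}
\int_{B_\rho}\NC{e(u_i)}^2\dd x+M^{-1}\HH(K_i\cap B_r)\\
\leq\int_{B_\rho}\NC{e(v_i)}^2\dd x+M\HH(L\cap B_t)+M\eta+h_i(t)t^{N-1}.
\end{multline}
In $B_\rho\setminus L$ we have
\[
e(v_i)=(1-\psi)e(v)+\psi e(u_i)+\nabla\psi\odot(u_i-a_i-v),
\]
where $\odot$ is the symmetrized tensor product. The first two terms are bounded in $L^2(B_\rho)$ and the third tends to zero in $L^2(B_\rho)$. By convexity, and since $\psi=0$ in $B_r$,
\[
\int_{B_\rho}\NC{e(v_i)}^2\dd x\leq\int_{B_t}\NC{e(v)}^2\dd x+\int_{B_\rho\setminus B_r}\NC{e(u_i)}^2\dd x+o(1).
\]
We insert this in \eqref{eq_comparison}, cancel the integral over $B_\rho\setminus B_r$, and let $i\to\infty$ and then $\eta\to0$.
\end{proof}

\section{A perimeter bound for sequences with vanishing strain}

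This section proves \eqref{eq_key} and makes no use of minimality. We first observe that a truncation of $w\cdot\xi$ has bounded variation in the direction $\xi$.

\begin{lemma}\label{lem_slicing}
Let $(w,K)$ be a pair with locally finite energy in a ball $B$. For every unit vector $\xi$, every $\lambda>0$ and every $\varphi\in C^1_c(B)$,
\[
\left|\int_B\min(1,\lambda|w\cdot\xi|)\,\partial_\xi\varphi\dd x\right|\leq\lambda\int_B|\varphi|\,|e(w)|\dd x+\int_K|\varphi|\dd\HH.
\]
\end{lemma}

\begin{proof}
For $y\in\xi^\perp$, let $\ell_y:=(y+\R\xi)\cap B$. A $1$-Lipschitz map does not increase the Hausdorff measure of a Borel set, even when the image is counted with multiplicity \cite[2.10.11]{Federer}. For the orthogonal projection onto $\xi^\perp$, this gives
\begin{equation}\label{eq_projection}
\int_{\xi^\perp}\sum_{x\in K\cap\ell_y}f(x)\dd y\leq\int_Kf\dd\HH\qquad\text{for all Borel functions }f\geq0.
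\end{equation}
In particular, $K\cap\ell_y$ is locally finite in $\ell_y$ for a.e.\ $y$.

The function $g:=\min(1,\lambda|w\cdot\xi|)$ belongs to $W^{1,2}_{\rm loc}(B\setminus K)$. Since $\partial_\xi(w\cdot\xi)=e(w)\xi\cdot\xi$, it satisfies $|\partial_\xi g|\leq\lambda|e(w)|$. So for a.e.\ $y$, the restriction of $g$ to $\ell_y\setminus K$ has a locally absolutely continuous representative, whose derivative is bounded by $\lambda|e(w)|\in L^1_{\rm loc}(\ell_y)$. It has one-sided limits at the points of $K\cap\ell_y$, and they differ by at most $1$ because $0\leq g\leq1$. Integration by parts yields
\[
\left|\int_{\ell_y}g\,\partial_\xi\varphi\dd\mathcal H^1\right|\leq\lambda\int_{\ell_y}|\varphi|\,|e(w)|\dd\mathcal H^1+\sum_{x\in K\cap\ell_y}|\varphi(x)|.
\]
It remains to integrate in $y$ and apply \eqref{eq_projection}.
\end{proof}

\begin{proposition}\label{prop_perimeter}
Let $(w_i,K_i)$ be pairs in open sets containing a ball $B$, which satisfy \eqref{eq_vanishing}. Suppose that $K_i\to K$ in $B$ with $|K|=0$, and that $\HH\mres K_i\overset{*}{\rightharpoonup}\mu$ as Radon measures in $B$. Then, after passing to a subsequence, the set
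\[
E:=\bigcup\big\{\OO:\ \text{$\OO$ is a component of $B\setminus K$ and $w_i\to0$ in $L^2_{\rm loc}(\OO)$}\big\}
\]
has locally finite perimeter in $B$, and $|D\one_E|\leq\mu$.
\end{proposition}

\begin{proof}
Fix a norm on the space of rigid motions. For each component $\OO$ of $B\setminus K$, write the rigid motions of Lemma \ref{lem_korn} as $t_i^\OO b_i^\OO$, where $t_i^\OO\geq0$ and $b_i^\OO$ is a rigid motion of norm one. There are countably many components, so along a diagonal subsequence we have, for all $\OO$,
\[
t_i^\OO\to t^\OO\in[0,\infty],\qquad b_i^\OO\to b^\OO\neq0,\qquad w_i-t_i^\OO b_i^\OO\to0\ \text{ a.e.\ in }\OO.
\]
For this subsequence, $E$ is the union of the components with $t^\OO=0$.

The vectors $\xi$ for which the affine function $b^\OO\cdot\xi$ vanishes identically form a proper subspace of $\R^N$. Let $\xi$ be a unit vector outside these countably many subspaces; such vectors are dense in the sphere. For each $\OO$ we have $b^\OO\cdot\xi\neq0$ a.e., and hence
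\[
|w_i\cdot\xi|\to f:=t^\OO|b^\OO\cdot\xi|\quad\text{a.e.\ in }\OO.
\]
As $|K|=0$, this defines $f$ a.e.\ in $B$, with $f=0$ in $E$ and $f\in(0,\infty]$ a.e.\ in $B\setminus E$.

We apply Lemma \ref{lem_slicing} to $(w_i,K_i)$ and let $i\to\infty$ with $\lambda$ fixed. By \eqref{eq_vanishing} and dominated convergence,
\[
\left|\int_B\min(1,\lambda f)\,\partial_\xi\varphi\dd x\right|\leq\int_B|\varphi|\dd\mu\qquad\text{for all }\varphi\in C^1_c(B).
\]
When $\lambda\to\infty$, $\min(1,\lambda f)$ tends to $1-\one_E$ a.e., and therefore
\[
\left|\int_E\partial_\xi\varphi\dd x\right|\leq\int_B|\varphi|\dd\mu.
\]
By continuity, this holds for every unit vector $\xi$. It follows that $D\one_E=\sigma\mu$ for a vector field $\sigma$ which satisfies $|\sigma\cdot\xi|\leq1$ $\mu$-a.e., for each $\xi$. Taking $\xi$ in a countable dense subset of the sphere, we conclude that $|\sigma|\leq1$ $\mu$-a.e.
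\end{proof}

\section{Uniform concentration and proof of the main result}

We begin by locating a ball where the strain is small in $L^1$. This is usually deduced from a Carleson estimate \cite[Section 23]{David}, but the pigeonhole principle is enough for our purpose.

\begin{lemma}\label{lem_small}
Let $(u,K)$ be a topological $M$-quasiminimizer with gauge $h$ in $\Omega\supset B(0,1)$, with $0\in K$ and $h(1)\leq\eAR$. For each integer $n\geq8$, there are $y\in K\cap B(0,1/4)$ and $s\in[n^{-n},n^{-1}]$ such that
\[
s^{1/2-N}\int_{B(y,s)}|e(u)|\dd x\leq Cn^{-1/2},
\]
where $C$ depends only on $N$, $\C$, $M$.
\end{lemma}

\begin{proof}
Let $K':=K\cap B(0,1/4)$ and $T_s:=\bigcup_{y\in K'}B(y,s)$ for $0<s\leq1/8$. By \eqref{eq_lower} and \eqref{eq_upper}, a maximal $s$-separated subset of $K'$ has at most $Cs^{1-N}$ points. The balls of radius $2s$ around them cover $T_s$, so $|T_s|\leq Cs$.

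The $n$ sets $T_s\setminus T_{s/n}$, for $s=n^{-1},n^{-2},\dots,n^{-n}$, are disjoint. By \eqref{eq_upper}, the integral of $|e(u)|^2$ over one of them is at most $C/n$. For this value of $s$, the Cauchy-Schwarz inequality on $T_s\setminus T_{s/n}$ and on $T_{s/n}$ gives
\[
\int_{T_s}|e(u)|\dd x\leq Cn^{-1/2}|T_s|^{1/2}+C|T_{s/n}|^{1/2}\leq C(s/n)^{1/2}.
\]
By Fubini's theorem and \eqref{eq_upper},
\[
\int_{K'}\int_{B(y,s)}|e(u)|\dd x\dd\HH(y)\leq Cs^{N-1}\int_{T_s}|e(u)|\dd x\leq Cn^{-1/2}s^{N-1/2}.
\]
Since $\HH(K')\geq C^{-1}$ by \eqref{eq_lower}, some $y\in K'$ has the required property.
\end{proof}

The constant $\omega_{N-1}$ in Theorem \ref{thm_uc} comes from De Giorgi's theorem \cite[Theorem 3.59]{AFP}: if a set $E$ has locally finite perimeter in an open set, then
\begin{equation}\label{eq_degiorgi}
\lim_{r\to0}\frac{|D\one_E|(B(x,r))}{\omega_{N-1}r^{N-1}}=1\qquad\text{for $|D\one_E|$-a.e.\ }x.
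\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_uc}]
We set
\[
\varepsilon_0:=\min\big(\eAR,\ 2^{-N}(M\CAR)^{-1}\big)
\]
and suppose that, for some $\varepsilon\in(0,1)$, no constant $C_0$ is suitable.

\step{Step 1. A sequence with vanishing strain.}
For each $i\geq8$, take a counterexample for $C_0=i^{i+1}$, normalized so that $B(x_0,r_0)=B(0,1)$. Lemma \ref{lem_small} with $n=i$ provides a ball $B(y,s)\subset B(0,3/8)$ with $s/i\geq C_0^{-1}$, and we send it to $B:=B(0,1)$ by \eqref{eq_scaling}. This produces topological $M$-quasiminimizers $(u_i,K_i)$ with gauges $h_i$ in open sets $\Omega_i\supset B$ such that
\[
0\in K_i,\qquad h_i(1)\leq\varepsilon_0,\qquad\int_B|e(u_i)|\dd x\leq Ci^{-1/2},
\]
and
\begin{equation}\label{eq_bad}
\HH(K_i\cap B(x,r))<(1-\varepsilon)\omega_{N-1}r^{N-1}
\end{equation}
whenever $x\in K_i$, $B(x,r)\subset B$ and $r>1/i$.

By \eqref{eq_upper}, the maps $u_i$ satisfy \eqref{eq_vanishing}, and along a subsequence $K_i\to K$ and $\HH\mres K_i\overset{*}{\rightharpoonup}\mu$ in $B$. Let $x\in K$ and $B(x,r)\subset\subset B$. We apply \eqref{eq_lower} and \eqref{eq_bad} at points $x_i\in K_i$ tending to $x$, with radii slightly smaller and slightly larger than $r$ respectively. In the limit,
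\begin{equation}\label{eq_mu}
\CAR^{-1}r^{N-1}\leq\mu(B(x,r))\leq(1-\varepsilon)\omega_{N-1}r^{N-1}.
\end{equation}
The ratio $r^{-N}\mu(B(x,r))$ has a finite limit as $r\to0$ at Lebesgue-almost every point, so the first inequality implies $|K|=0$.

\step{Step 2. The convergence takes place in one piece.}
Fix a component $\OO_0$ of $B\setminus K$. By Lemma \ref{lem_korn}, we may subtract a rigid motion from each $u_i$ so that $u_i\to0$ in $L^2_{\rm loc}(\OO_0)$. Let $U_i$ be the component of $\Omega_i\setminus K_i$ associated with $\OO_0$ in \eqref{eq_component}. We fix a vector $z\neq0$ and define
\[
w_i:=\begin{cases}u_i&\text{in }U_i,\\z&\text{in the other components of }\Omega_i\setminus K_i.\end{cases}
\]
Then $|e(w_i)|\leq|e(u_i)|$ and $w_i\to0$ in $L^2_{\rm loc}(\OO_0)$. Along a further subsequence, Proposition \ref{prop_perimeter} gives a set $E\supset\OO_0$ with $|D\one_E|\leq\mu$.

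As $\one_E$ is locally constant in $B\setminus K$, the measure $|D\one_E|$ is carried by $K$. By \eqref{eq_mu}, the limit \eqref{eq_degiorgi} holds at no point of $K$. Hence $D\one_E=0$, and $\one_E$ is a.e.\ constant in $B$. Since $E$ is a nonempty union of components of $B\setminus K$, it follows that $E=B\setminus K$, that is, $w_i\to0$ in $L^2_{\rm loc}(B\setminus K)$.

A ball $D\subset\subset B\setminus K$ lies in a single component of $\Omega_i\setminus K_i$ for large $i$. If this component is not $U_i$, then $w_i=z$ on $D$, which can only happen for finitely many $i$. So each compact subset of $B\setminus K$ lies in $U_i$ for large $i$, and $u_i$ converges to $0$ in one piece on $B\setminus K$.

\step{Step 3. Erasing the crack.}
By Step 2, Proposition \ref{prop_gluing} applies in $\Omega=B$ to the pair $(v,L)=(0,\emptyset)$ and the balls $B(0,1/4)\subset B(0,1/2)$. Together with \eqref{eq_lower}, it gives
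\[
4^{1-N}(M\CAR)^{-1}\leq\limsup_{i\to\infty}M^{-1}\HH(K_i\cap B(0,1/4))\leq2^{1-N}\varepsilon_0.
\]
This contradicts the choice of $\varepsilon_0$.
\end{proof}

The semicontinuity of the area now follows from the covering argument of \cite{DMS} (see also \cite[Theorem 35.4]{David}), which we reproduce.

\begin{corollary}[Lower semicontinuity of the area]\label{cor_area}
Assume \eqref{eq_Omega}. Let $(u_i,K_i)$ be topological $M$-quasiminimizers with gauges $h_i$ in $\Omega_i$, such that $K_i\to K$ in $\Omega$ and $\lim_{t\to0}\limsup_ih_i(t)<\varepsilon_0$. Then for each open set $V\subset\subset\Omega$,
\[
\HH(K\cap V)\leq\liminf_{i\to\infty}\HH(K_i\cap V).
\]
\end{corollary}

\begin{proof}
Let $m$ be the right-hand side, which we may assume finite. Along a subsequence, $\HH\mres K_i\overset{*}{\rightharpoonup}\mu$ in $V$, with $\mu(V)\leq m$. Fix $\varepsilon\in(0,1)$ and $\delta>0$, and let $C_0$ be given by Theorem \ref{thm_uc}. Call a closed ball $D\subset V$ \emph{good} if its radius $\rho$ lies in $(0,\delta]$ and $\mu(D)\geq(1-\varepsilon)\omega_{N-1}\rho^{N-1}$.

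If $x\in K\cap V$ and $r$ is small, then $\overline B(x,r)$ contains a good ball of radius at least $r/C_0$. Indeed, take $x_i\in K_i$ tending to $x$, apply Theorem \ref{thm_uc} in $B(x_i,r)$, and extract a subsequence along which the resulting centers and radii converge. The limiting closed ball is good, by the upper semicontinuity of weak-$*$ convergence on compact sets.

Vitali's covering lemma provides at most countably many disjoint good balls $D_j$, of radii $\rho_j$, such that each good ball of radius $\rho$ meets some $D_j$ with $\rho_j\geq\rho/2$. By disjointness,
\[
\omega_{N-1}\sum_j\rho_j^{N-1}\leq\frac{m}{1-\varepsilon}.
\]
Let $n\geq1$ and $x\in(K\cap V)\setminus\bigcup_{j\leq n}D_j$. For small $r$, the ball $\overline B(x,r)$ misses $\bigcup_{j\leq n}D_j$ and contains a good ball of radius at least $r/C_0$. It therefore meets some $D_j$ with $j>n$ and $r\leq2C_0\rho_j$, and $x$ is within distance $3C_0\rho_j$ of the center of $D_j$. This covering of $K\cap V$ shows that
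\[
\HH_{6C_0\delta}(K\cap V)\leq\omega_{N-1}\sum_{j\leq n}\rho_j^{N-1}+\omega_{N-1}\sum_{j>n}(3C_0\rho_j)^{N-1}.
\]
We let $n\to\infty$, then $\delta\to0$, and finally $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}]
The function $h$ is non-decreasing and tends to $0$ at $0$. We abbreviate
\[
\EE_i(A):=\int_A\NC{e(u_i)}^2\dd x,\qquad\Ar_i(A):=\HH(K_i\cap A),
\]
and define $\EE$, $\Ar$ in the same way from $(u,K)$.

\step{Step 1. Lower bounds.}
Rigid motions have no strain, so $e(u_i)\to e(u)$ in the sense of distributions in $\Omega\setminus K$. The norm of $L^2(B\setminus K)$ associated with $\NC{\cdot}$ is lower semicontinuous for this convergence, which proves \eqref{eq_T1}. Inequality \eqref{eq_T3} follows from Corollary \ref{cor_area}. Combining these two bounds with \eqref{eq_upper} in small balls, we see that $(u,K)$ has locally finite energy. In particular $|K|=0$.

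\step{Step 2. Minimality and upper bounds.}
Fix $x\in\Omega$ and write $B_s:=B(x,s)$. Let $B_r\subset\subset\Omega$; we may assume $h(r)<\infty$. Let $(v,L)$ be a topological competitor of $(u,K)$ in $B_r$, and let $r<s<t$ with $B_t\subset\subset\Omega$.

If $V$ is a component of $\Omega\setminus L$, then $V\setminus B_r$ lies in a single component $\OO$ of $\Omega\setminus K$, and $v=u$ a.e.\ in $V\setminus B_r$. By \eqref{eq_component} and the convergence of the pairs, $u_i$ converges to $u$ in one piece on $\OO$, hence to $v$ in one piece on $V\setminus\overline B_s$. Proposition \ref{prop_gluing} gives
\[
\limsup_{i\to\infty}\big(\EE_i(B_s)+\Ar_i(B_s)\big)\leq\int_{B_t}\NC{e(v)}^2\dd x+\HH(L\cap B_t)+t^{N-1}\limsup_{i\to\infty}h_i(t).
\]
Outside $B_r$, the pair $(v,L)$ agrees with $(u,K)$, which has locally finite energy. So as $t\to r^+$, the right-hand side tends to
\[
\Lambda:=\int_{B_r}\NC{e(v)}^2\dd x+\HH(L\cap\overline B_r)+h(r)r^{N-1}.
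\]
By Step 1, $\liminf_i\Ar_i(B_s)\geq\Ar(\overline B_r)$ and $\liminf_i\EE_i(B_s)\geq\EE(B_r)$. Using one or the other of these bounds on the left-hand side, we obtain
\begin{equation}\label{eq_two}
\limsup_{i\to\infty}\EE_i(B_r)+\Ar(\overline B_r)\leq\Lambda\qquad\text{and}\qquad\EE(B_r)+\limsup_{i\to\infty}\Ar_i(\overline B_r)\leq\Lambda.
\end{equation}
For $(v,L)=(u,K)$, these inequalities reduce to \eqref{eq_T2} and \eqref{eq_T4}. For a general competitor, \eqref{eq_T1} and the first inequality in \eqref{eq_two} give $\EE(B_r)+\Ar(\overline B_r)\leq\Lambda$. Subtracting the finite quantity $\HH(K\cap\partial B_r)=\HH(L\cap\partial B_r)$, we arrive at
\begin{equation}\label{eq_minimality}
\EE(B_r)+\Ar(B_r)\leq\int_{B_r}\NC{e(v)}^2\dd x+\HH(L\cap B_r)+h(r)r^{N-1}.
\end{equation}

It remains to see that $K$ is coral. Let $x\in K$ and let $r$ be small. Applying \eqref{eq_lower} in $B(x_i,r/2)$, where $x_i\in K_i$ tends to $x$, and then \eqref{eq_T4}, we find
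\[
\HH(K\cap\overline B_r)\geq\big(2^{1-N}\CAR^{-1}-h(r)\big)r^{N-1}>0.
\]
Hence $(u,K)$ is a topological almost-minimizer with gauge $h$.

\step{Step 3. The case of a vanishing strain.}
If $e(u_i)\to0$ in $L^1_{\rm loc}(\Omega\setminus K)$, then $e(u)=0$ by Step 1, so $u$ is a rigid motion on each component of $\Omega\setminus K$. Let $L$ be a topological competitor of $K$ in a ball $B_r\subset\subset\Omega$, and let $V$ be a component of $\Omega\setminus L$. If $V\subset B_r$, we set $v=0$ in $V$. Otherwise $V\setminus B_r$ lies in exactly one component of $\Omega\setminus K$, and we define $v$ in $V$ as the rigid motion which equals $u$ on that component. Then $(v,L)$ is a topological competitor of $(u,K)$ with $e(v)=0$, and \eqref{eq_minimality} becomes
\[
\HH(K\cap B_r)\leq\HH(L\cap B_r)+h(r)r^{N-1}.\qedhere
\]
\end{proof}

\end{document}
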